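\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\tds}{\mathfrak{sl}_2}
\newcommand{\cone}[1]{\mathfrak{C}(#1)}
\newcommand{\closure}[1]{\overline{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[Asymptotic cone for symmetric pairs]
{A short proof of Nishiyama's theorem on asymptotic cones for symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
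Let $(G,K)$ be a complex reductive symmetric pair with Cartan decomposition
$\lie{g}=\lie{k}\oplus\lie{s}$, and let $\{x,h,y\}$ be a normal $\tds$ triple
with $x$ even. By a theorem of Nishiyama, the asymptotic cone of the $K$-orbit
through $a=\sqrt{-1}\,(x-y)$ is the closure of $\Ad(G)x\cap\lie{s}$.
We give a short proof based on the flag variety $G/P$ attached to $h$.
Its irreducibility shows that $\Ad(G)h\cap\lie{s}$ is one $K$-orbit, and its
compactness confines the cone to the closure of $\Ad(G)x$.
The proof uses no real form, restricted root system or symplectic structure,
and does not quote the Borho--Kraft theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\lie{g}$.
We write $gv$ for $\Ad(g)v$. The directions in which a subvariety
$X\subset\lie{g}$ goes to infinity form its asymptotic cone $\cone{X}$
(see \S\ref{sec:cone}). Borho and Kraft \cite{BK} showed that the asymptotic
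cone of a semisimple $G$-orbit is the closure of a Richardson orbit.

Now fix an involution $\theta$ of $G$. Put $K=G^{\theta}$, and let $\lie{k}$
and $\lie{s}$ be the $(+1)$- and $(-1)$-eigenspaces of $\theta$ in $\lie{g}$.
An $\tds$ triple $\{x,h,y\}$, possibly zero, is \emph{normal} if
$x,y\in\lie{s}$ and $h\in\lie{k}$. The triple and its member $x$ are
\emph{even} if all eigenvalues of $\ad h$ are even. The main result of
\cite{N} is the following.

\begin{theorem}[Nishiyama {\cite[Theorem 4.2]{N}}]\label{thm:main}
Let $\{x,h,y\}$ be an even normal $\tds$ triple and put
$a=\sqrt{-1}\,(x-y)$. Let $x=x_0,x_1,\dots,x_\ell$ represent the $K$-orbits in
$Gx\cap\lie{s}$. Then
\[
\cone{Ka}=\closure{Gx\cap\lie{s}}=\bigcup\nolimits_{i=0}^{\ell}\closure{Kx_i},
\]
and each $Kx_i$ is a Richardson orbit for the symmetric pair $(G,K)$.
\end{theorem}

In \cite{N} the triple is normalized so that $y$ is the complex conjugate of
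$x$. We do not need this condition.

The proof in \cite{N}, the only one known to us, draws on several theories.
It attaches a real semisimple element $a_i$ to each $x_i$, and obtains the
$K$-conjugacy of these elements from the little Weyl group of a real form.
(For this one must also know that $G$-conjugate elements of a Cartan subspace
are conjugate under that group.) It then quotes the Borho--Kraft theorem, the
equidimensionality of asymptotic cones, the Lagrangian property of nilpotent
$K$-orbits, and a result of No\"el on Richardson orbits.

We replace the two main inputs by one observation. If $\lie{u}$ is the
nilradical of the parabolic subgroup $P$ defined by $h$, then
$Ph\subset h+\lie{u}$. Since $G/P$ is compact, $Gh$ therefore stays at a
bounded distance from $\closure{Gx}$, and this takes the place of the
Borho--Kraft theorem (Proposition~\ref{prop:compact}). Since $G/P$ is
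irreducible, $Gh\cap\lie{s}$ is a single $K$-orbit, and this takes the place of
the real structure theory (Proposition~\ref{prop:single}). What is needed of
the other three inputs takes a few lines each. Besides basic facts on algebraic
groups and $\tds$-modules, we quote only the following standard results.

\begin{enumerate}
\item[(A)] Every nilpotent element of $\lie{s}$ is the first member of a normal
triple \cite[Theorem 9.4.2]{CM}. Two $\tds$ triples in $\lie{g}$ are
$G$-conjugate if their first members are \cite[Theorem 3.4.10]{CM}.
\item[(B)] There are finitely many nilpotent $K$-orbits in $\lie{s}$
\cite[Theorem 2]{KR}.
\item[(C)] If $Y\subset\C^N$ is an irreducible closed subvariety and $H$ is a
hyperplane, every irreducible component of $Y\cap H$ has dimension at least
$\dim Y-1$ \cite[Proposition I.7.1]{H}.
\end{enumerate}

The outline of \S\ref{sec:proof}, a limit inside $\tds$ followed by a
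comparison of dimensions, is Nishiyama's. The simplification lies in the means
of carrying it out, and we claim no novelty for the auxiliary statements.
Lemma~\ref{lem:dim} and the use of the completeness of $G/P$ go back to
\cite{BK}, and Lemma~\ref{lem:half} is \cite[Proposition 5]{KR}. The openness
of $KP$ for a parabolic subgroup $P$ opposite to $\theta(P)$, which is the idea
behind Proposition~\ref{prop:single}, is due to Vust \cite{V}. Among related
works, Bulois \cite{B} studies the intersections of Jordan classes and sheets
with $\lie{s}$, Bulois and Hivert \cite{BH} detect the nilpotent orbits in the
closure of a $K$-stable cone by Slodowy slices, and Fresse and Mehdi \cite{FM}
treat the analogue of Theorem~\ref{thm:main} for real adjoint orbits.

\section{Asymptotic cone}\label{sec:cone}

Let $X$ be a nonempty locally closed subvariety of a complex vector space $V$.
Denote by $\widehat{X}$ the closure of
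$\{(tv,t)\mid v\in X,\ t\in\C^{\times}\}$ in $V\oplus\C$. It is the affine cone
over the projective closure of $X$.

\begin{definition}
The (affine) \emph{asymptotic cone} of $X$ is
$\cone{X}=\{z\in V\mid (z,0)\in\widehat{X}\}$.
\end{definition}

We only take closures of constructible sets, for which the Zariski and the
classical closures agree. Thus $\cone{X}$ is the set of all limits
\begin{equation}\label{eq:limit}
z=\lim_{n\to\infty}t_nv_n
\qquad (v_n\in X,\ t_n\in\C^{\times},\ t_n\to0).
\end{equation}
It is closed, and stable under every linear map that preserves $X$.

\begin{lemma}\label{lem:dim}
If $X$ has pure dimension $m$, every irreducible component of $\cone{X}$ has
dimension at least $m$.
\end{lemma}

\begin{proof}
The components of $\widehat{X}$ have dimension $m+1$. Apply (C) to each of them
and the hyperplane $V\oplus0$.
\end{proof}

\section{Even nilpotent orbit}\label{sec:even}

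Let $\{x,h,y\}$ be an even $\tds$ triple in $\lie{g}$, and let $\lie{g}_k$ be
the $k$-eigenspace of $\ad h$. Put
\[
\lie{p}=\bigoplus\nolimits_{k\geq0}\lie{g}_k,\qquad
\lie{u}=\bigoplus\nolimits_{k>0}\lie{g}_k .
\]
The parabolic subgroup with Lie algebra $\lie{p}$ is $P=\exp(\lie{u})Z_G(h)$,
so
\begin{equation}\label{eq:Ph}
Ph\subset h+\lie{u}.
\end{equation}
Every irreducible $\tds$-summand of $\lie{g}$ has even highest weight. On such
a summand, $\ad x$ maps the vectors of weight $\geq0$ onto those of weight
$>0$, and both $\ad x$ and $\ad h$ have a one-dimensional kernel. Hence
\begin{equation}\label{eq:even}
[\lie{p},x]=\lie{u},\qquad \dim Gx=\dim Gh .
\end{equation}
The $2\times2$ matrices corresponding to $h$ and to $t^{-1}x+ty$ both have
eigenvalues $\pm1$, so they are conjugate under $\mathrm{SL}_2(\C)$. Therefore
\begin{equation}\label{eq:conic}
t^{-1}x+ty\in Gh\qquad(t\in\C^{\times}).
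\end{equation}

\begin{proposition}\label{prop:compact}
We have $\cone{Gh}\subset\closure{Gx}$.
\end{proposition}

\begin{proof}
By \eqref{eq:even}, $Px$ is dense in $\lie{u}$, so
$G\lie{u}\subset\closure{Gx}$. As $G/P$ is compact, $G=CP$ for a compact set
$C\subset G$. Take a limit \eqref{eq:limit} with $v_n\in Gh$. By \eqref{eq:Ph}
we can write $v_n=c_n(h+u_n)$ with $c_n\in C$ and $u_n\in\lie{u}$. Since
$t_nc_nh\to0$, we get $z=\lim c_n(t_nu_n)\in\closure{Gx}$.
\end{proof}

\section{Orbits for symmetric pair}\label{sec:pair}

\begin{lemma}\label{lem:half}
For $v\in\lie{s}$, we have $\dim Gv=2\dim Kv$.
\end{lemma}

\begin{proof}
Choose a nondegenerate symmetric bilinear form on $\lie{g}$ invariant under $G$
and $\theta$. The maps $\ad v:\lie{k}\to\lie{s}$ and
$-\ad v:\lie{s}\to\lie{k}$ are transposes of each other. So both have rank
$\dim Kv$, and their ranks add up to $\dim Gv$.
\end{proof}

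From now on the even triple $\{x,h,y\}$ is normal, and we keep the notation of
\S\ref{sec:even}. Taking $t=-\sqrt{-1}$ in \eqref{eq:conic}, we see that
$a=\sqrt{-1}\,(x-y)$ lies in $Gh\cap\lie{s}$.

\begin{proposition}\label{prop:single}
We have $Gh\cap\lie{s}=Ka$.
\end{proposition}

\begin{proof}
Let $g\in G$ satisfy $gh\in\lie{s}$. Since $\theta(gh)=-gh$, the involution
$\theta$ interchanges the eigenspaces $g\lie{g}_k$ and $g\lie{g}_{-k}$ of
$\ad(gh)$. It follows that
\begin{equation}\label{eq:split}
\lie{k}+g\lie{p}=\lie{g},\qquad \lie{s}\cap g\lie{u}=0 .
\end{equation}
Indeed, a vector $v\in g\lie{g}_{-k}$ with $k>0$ equals
$(v+\theta v)-\theta v\in\lie{k}+g\lie{p}$, and
$\lie{s}\cap g\lie{u}\subset g\lie{u}\cap\theta(g\lie{u})=0$.
By the first equality, $KgP$ is Zariski open in $G$.

Now let $a=gh$, and let $b=g'h$ be any element of $Gh\cap\lie{s}$. The open
double cosets $KgP$ and $Kg'P$ meet because $G$ is irreducible. So $g'=kgp$
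with $k\in K$ and $p\in P$. Then \eqref{eq:Ph} and \eqref{eq:split} give
\[
k^{-1}b-a=g(ph-h)\in\lie{s}\cap g\lie{u}=0 .
\]
Thus $b\in Ka$. The opposite inclusion is clear.
\end{proof}

Following Trapa (see \cite[Definition 3.1]{N}), a nilpotent $K$-orbit is called
a \emph{Richardson orbit for the symmetric pair} if it is dense in
$K(\lie{n}\cap\lie{s})$, where $\lie{n}$ is the nilradical of some
$\theta$-stable parabolic subalgebra. This set is the moment map image of the
conormal bundle of the corresponding closed $K$-orbit in the flag variety.

\begin{lemma}\label{lem:Richardson}
The orbit $Kx$ is a Richardson orbit for the symmetric pair.
\end{lemma}

\begin{proof}
Since $h\in\lie{k}$, both $\lie{p}$ and $\lie{u}$ are $\theta$-stable. The
$\lie{s}$-component of the equality $[\lie{p},x]=\lie{u}$ is
$[\lie{p}\cap\lie{k},x]=\lie{u}\cap\lie{s}$. So $(P\cap K)x$ is dense in
$\lie{u}\cap\lie{s}$, and $Kx$ is dense in $K(\lie{u}\cap\lie{s})$.
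\end{proof}

\section{Asymptotic cone for symmetric pair}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z\in Gx\cap\lie{s}$. By (A), there is a normal triple $\{z,h',y'\}$, and
it is $G$-conjugate to $\{x,h,y\}$. In particular it is even, so $Kz$ is a
Richardson orbit by Lemma~\ref{lem:Richardson}. By \eqref{eq:conic} and
Proposition~\ref{prop:single}, the element $t^{-1}z+ty'$ lies in
$Gh\cap\lie{s}=Ka$ for all $t\neq0$. Hence
\[
z=\lim_{t\to0}t\,(t^{-1}z+ty')\in\cone{Ka}.
\]
This proves $\closure{Gx\cap\lie{s}}\subset\cone{Ka}$.

Conversely, Proposition~\ref{prop:compact} gives
$\cone{Ka}\subset\closure{Gx}\cap\lie{s}$, so $\cone{Ka}$ is a finite union of
$K$-orbits by (B). Any irreducible component $D$ of $\cone{Ka}$ therefore lies
in $\closure{Kz}$ for some $z\in\closure{Gx}\cap\lie{s}$. By
Lemmas~\ref{lem:dim} and~\ref{lem:half} and by \eqref{eq:even},
\[
\dim Gz=2\dim Kz\geq2\dim D\geq2\dim Ka=\dim Gh=\dim Gx .
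\]
The boundary of $Gx$ consists of orbits of smaller dimension, so $z\in Gx$.
Thus $D\subset\closure{Gx\cap\lie{s}}$, which proves the first equality of the
theorem. The second holds because the orbits $Kx_i$ are finite in number.
\end{proof}

\begin{remark}
(1) The proof applies unchanged when $K$ is any open subgroup of $G^{\theta}$.

(2) Proposition~\ref{prop:compact} alone does not give the upper bound, since
$\closure{Gx}\cap\lie{s}$ can be larger than $\closure{Gx\cap\lie{s}}$; see
\cite[Remark 4.3(1)]{N}. Lemma~\ref{lem:dim} excludes the extra components.
\end{remark}

\section{Example: the Grassmannian}

We illustrate the argument on the example of \cite[\S5]{N}. Let
$G=\mathrm{GL}_{2n}(\C)$ and $K=\mathrm{GL}_n(\C)\times\mathrm{GL}_n(\C)$, and
write $(B,C)$ for the element
$\left(\begin{smallmatrix}0&B\\C&0\end{smallmatrix}\right)$ of $\lie{s}$.
Take $x=(1_n,0)$, $y=(0,1_n)$ and $h=\diag(1_n,-1_n)$. Then $Gh$ consists of
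the matrices with square $1$ and trace $0$, so
\[
Ka=Gh\cap\lie{s}=\{(B,B^{-1})\mid B\in\mathrm{GL}_n(\C)\}.
\]
Here $G/P$ is the Grassmannian of $n$-planes in $\C^{2n}$, and the projection
$Gh\to G/P$ sends a matrix to its $(+1)$-eigenspace. For $(B,B^{-1})$ this is
the graph of $B$. These graphs form the open $K$-orbit used in
Proposition~\ref{prop:single}.

The set $Gx\cap\lie{s}$ is defined by $BC=CB=0$ and $\rank B+\rank C=n$. Its
$n+1$ orbits are represented by
\[
z_{p,q}=\bigl(\diag(1_p,0_q),\ \diag(0_p,1_q)\bigr)\qquad(p+q=n).
\]
The curve in $Ka$ from \S\ref{sec:proof} that is asymptotic to $z_{p,q}$ is
given by $B=\diag(t^{-1}1_p,\,t1_q)$.

\begin{thebibliography}{BK}

\bibitem[BK]{BK}
W.~Borho and H.~Kraft,
\emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver
Gruppen}, Comment. Math. Helv. \textbf{54} (1979), 61--104.

\bibitem[B]{B}
M.~Bulois, \emph{Sheets of symmetric Lie algebras and Slodowy slices},
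arXiv:0906.3881.

\bibitem[BH]{BH}
M.~Bulois and P.~Hivert,
\emph{Sheets in symmetric Lie algebras and slice induction}, arXiv:1407.1010.

\bibitem[CM]{CM}
D.~H. Collingwood and W.~M. McGovern,
\emph{Nilpotent orbits in semisimple Lie algebras},
Van Nostrand Reinhold, New York, 1993.

\bibitem[FM]{FM}
L.~Fresse and S.~Mehdi,
\emph{Approximation of nilpotent orbits for simple Lie groups},
arXiv:2101.08774.

\bibitem[H]{H}
R.~Hartshorne, \emph{Algebraic geometry},
Graduate Texts in Mathematics, vol.~52, Springer, New York, 1977.

\bibitem[KR]{KR}
B.~Kostant and S.~Rallis,
\emph{Orbits and representations associated with symmetric spaces},
Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem[N]{N}
K.~Nishiyama,
\emph{Asymptotic cone of semisimple orbits for symmetric pairs},
arXiv:1012.3219.

\bibitem[V]{V}
Th.~Vust,
\emph{Op\'eration de groupes r\'eductifs dans un type de c\^ones presque
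homog\`enes}, Bull. Soc. Math. France \textbf{102} (1974), 317--333.

\end{thebibliography}

\end{document}
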